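# A short proof that the bootstrap is consistent for the HAL-TMLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and van der Laan proved that the nonparametric bootstrap is consistent for the targeted highly adaptive lasso estimator (HAL-TMLE), with explicit rates. We give a short, self-contained proof. One inequality controls the original sample and the bootstrap sample together, and every rate and expansion follows from it by algebra. For functions of bounded sectional variation, we prove this inequality without covering numbers or chaining. The proof gives a remainder of order $n^{-2/3}$, up to logarithms, in every dimension and with no density assumption.

## 1. Previous work and what is new

The result is Theorem 4 of Cai and van der Laan [CL], which develops earlier work of van der Laan [L1, L2]. Their proof treats four estimators in turn: the HAL estimator, its targeted update, and the bootstrap version of each. The first rate is imported from [L1]. Each of the other three has its own appendix, in which a crude rate is derived and then improved. A separate lemma transfers bounds between empirical and population norms, and a fourth appendix treats the final expansion. The argument relies on an entropy bound for the sectional variation ball and on the local maximal inequality of van der Vaart and Wellner [VW].

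We know of no simpler proof in the literature. Tang and Westling [TW] give a general bootstrap theorem, but its hypotheses include consistency of the bootstrapped influence function and negligibility of the bootstrap remainder, which are what must be proved here. Lin and Han [LH] treat cross-fitted estimators whose nuisance functions are not refitted.

Faster rates are known for the HAL estimator itself under extra conditions. Bibaut and van der Laan [BL] obtain excess risk $n^{-2/3}(\log n)^{4(d-1)/3}$, using a bracketing bound that requires the $L^r(P_0)$ norms to be dominated by the Lebesgue ones. Fang, Guntuboyina and Sen [FGS] obtain $n^{-2/3}(\log n)^{(2d-1)/3}$ for Gaussian regression on a lattice.

**What is new.**

1. One deterministic implication, (6) below, replaces the four rate proofs. Data-dependent tuning needs no further argument.
2. The probabilistic input is a single inequality, which we prove from scratch. We cite no Donsker theorem, local maximal inequality, entropy estimate or lemma of [CL].
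3. Under the same assumptions, the rates are never worse than those of [CL], and are polynomially better except in the one-dimensional variation case.

**Borrowed ideas.** Quadratic offsets, with their symmetrization and chaining bounds, follow Liang, Rakhlin and Sridharan [LRS]. The projection argument is that of Bousquet, Koltchinskii and Panchenko [BKP]; see also [DHL] and, for lattices, [OG]. We project onto a subspace built from the range tree of computational geometry [B]. Section 5.1 uses wavelet thresholding [DJ].

## 2. The theorem

Let $O_1,O_2,\dots$ be i.i.d. with law $P_0$. Let $P_n$ be the empirical measure, and let $P_n^\#$ be the empirical measure of $n$ i.i.d. draws from $P_n$. Write $Pf=\int f\,dP$. As in [CL], estimators and suprema are taken to be measurable. Constants $C$ may change from line to line but never depend on $n$.

The nuisance parameters $Q\in\mathcal Q$ and $G\in\mathcal G$ have true values $Q_0,G_0$, losses $L_1,L_2$, and excess risks
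$$e_1(Q)=P_0\{L_1(Q)-L_1(Q_0)\}\ge0,\qquad e_2(G)=P_0\{L_2(G)-L_2(G_0)\}\ge0 .$$
The target is $\psi_0=\Psi(Q_0)$, and $D(Q,G)$ is the canonical gradient. Put $D_0=D(Q_0,G_0)$, so that $P_0D_0=0$, and define
$$\sigma_0^2=P_0D_0^2,\qquad R_2(Q,G)=\Psi(Q)-\psi_0+P_0D(Q,G).$$

**Assumptions.** For some constant $B>0$ and all $Q,G$,
$$P_0\{L_1(Q)-L_1(Q_0)\}^2\le Be_1(Q),\qquad P_0\{L_2(G)-L_2(G_0)\}^2\le Be_2(G), \tag{1}$$
$$\max\big\{|R_2(Q,G)|,\ P_0\{D(Q,G)-D_0\}^2\big\}\le B\{e_1(Q)+e_2(G)\}. \tag{2}$$
In [CL], the right side of (2) is a quadratic form in the square roots $x_i$ of the componentwise excess risks. That implies (2), since $x_ix_j\le\sum_kx_k^2=e_1+e_2$.

Let $\mathcal F$ be the class of all functions $L_1(Q)$, $L_2(G)$ and $D(Q,G)$. We assume one of the following two conditions.

**(V)** The members of $\mathcal F$ are càdlàg functions on $[0,\tau]\subset\mathbb R^d$ with uniformly bounded sectional variation norm.

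This norm is the total variation of the signed measure generated by the function [GLW]. Thus (V) says that, with $\le$ taken coordinatewise,
$$f(x)=\int 1\{u\le x\}\,d\mu_f(u),\qquad \sup_{f\in\mathcal F}\|\mu_f\|_{TV}<\infty .$$

**(E)** $\mathcal F$ is uniformly bounded and, for some $\alpha\in(0,1)$, its covering numbers satisfy $\log N(\delta,\mathcal F,L^2(\Lambda))\le C\delta^{2\alpha-2}$ for all probability measures $\Lambda$ and all $\delta\in(0,1]$.

The rate in [CL] is $n^{-1/2-\alpha/4}$, where $\alpha$ is defined by (E) and is taken to be $2/(d+2)$ under (V). We cover both versions. With $\ell=1+\lfloor\log_2n\rfloor$, define $\rho_n$ as follows.

| Case | Our rate $\rho_n$ | Rate in [CL] |
|---|---|---|
| (V), $d\ge2$ | $n^{-2/3}\ell^{(2d-1)/3}$ | $n^{-1/2-1/(2d+4)}$ |
| (V), $d=1$ | $n^{-2/3}$ | $n^{-2/3}$ |
| (E) | $n^{-1/(2-\alpha)}$ | $n^{-1/2-\alpha/4}$ |

In each case $\rho_n=O(n^{-1/2-\alpha/4})$.

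**The estimators.** Let $Q_n,G_n$ be the HAL estimators and $Q_n^*$ the targeted update. Let $Q_n^\#,G_n^\#,Q_n^{\#*}$ be their bootstrap versions. Let $\Omega_n$ be the event that all six lie in their parameter spaces and
$$\begin{aligned}
P_nL_1(Q_n^*)&\le P_nL_1(Q_n)\le P_nL_1(Q_0), & P_nL_2(G_n)&\le P_nL_2(G_0),\\
P_n^\#L_1(Q_n^{\#*})&\le P_n^\#L_1(Q_n^\#)\le P_n^\#L_1(Q_n), & P_n^\#L_2(G_n^\#)&\le P_n^\#L_2(G_n).
\end{aligned}\tag{3}$$
The first inequality in each row holds because targeting minimizes empirical risk along a path through the initial estimator. The others are assumed in [CL] with probability tending to one.

They also hold for the data-adaptive variation bounds of [CL]. With probability tending to one, the selected bounds lie between the true norms and the model bounds. Then $(Q_0,G_0)$ is feasible in the original minimization, and $(Q_n,G_n)$ is feasible in the bootstrap minimization.

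Finally, put $r_n=P_nD(Q_n^*,G_n)$ and $r_n^\#=P_n^\#D(Q_n^{\#*},G_n^\#)$.

**Theorem.** *Assume (1), (2), and either (V) or (E). There are random variables $S_n\ge0$ with $\mathbb ES_n\le C\rho_n$ such that, on $\Omega_n$:*

**(a)** *The excess risks of all six estimators are at most $16S_n$.*

**(b)** $\big|\Psi(Q_n^*)-\psi_0-P_nD_0+r_n\big|\le CS_n$.

**(c)** *For each $\tilde D\in\{D_0,\ D(Q_n,G_n),\ D(Q_n^*,G_n)\}$,*
$$\big|\Psi(Q_n^{\#*})-\Psi(Q_n^*)-(P_n^\#-P_n)\tilde D+r_n^\#-r_n\big|\le CS_n .$$

*Suppose also that $\Pr(\Omega_n)\to1$ and $r_n,r_n^\#=o_P(n^{-1/2})$. Then the quantities in (a)–(c) are $O_P(\rho_n)$, and:*

**(d)** *$\sqrt n\{\Psi(Q_n^*)-\psi_0\}\Rightarrow N(0,\sigma_0^2)$. Given the data, the conditional law of $\sqrt n\{\Psi(Q_n^{\#*})-\Psi(Q_n^*)\}$ converges weakly to $N(0,\sigma_0^2)$, in probability.*

Here $O_P$ and $o_P$ refer to the joint law of the two samples. Markov's inequality turns them into the corresponding conditional statements, in probability. Section 6 gives an almost sure version and compares the theorem with the printed statement in [CL].

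## 3. Proof of the theorem from one inequality

**Proposition.** *Assume (V) or (E), and fix $\varepsilon>0$. There are $S_n\ge0$ with $\mathbb ES_n\le C\rho_n$ such that, simultaneously for all $f\in\mathcal F-\mathcal F$,*
$$|(P_n-P_0)f|+|(P_n^\#-P_n)f|\le\varepsilon P_0f^2+S_n. \tag{4}$$

**Proof of the theorem.** Take $\varepsilon=1/(2B)$, and let $\hat P$ be either $P_n$ or $P_n^\#$. In both cases the right side of (4) bounds $|(\hat P-P_0)f|$.

(a) By (1) and (4), every $Q$ satisfies
$$\tfrac12e_1(Q)-S_n\le\hat P\{L_1(Q)-L_1(Q_0)\}\le\tfrac32e_1(Q)+S_n. \tag{5}$$
Hence, for all $Q,Q'$,
$$\hat PL_1(Q')\le\hat PL_1(Q)\quad\Longrightarrow\quad e_1(Q')\le3e_1(Q)+4S_n, \tag{6}$$
and likewise for $G$. By the first row of (3), the estimators $Q_n,Q_n^*,G_n$ have excess risk at most $4S_n$. By the second row, $Q_n^\#,Q_n^{\#*},G_n^\#$ then have excess risk at most $16S_n$.

(b), (c) The definition of $R_2$ gives
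$$\Psi(Q)-\psi_0-\hat PD_0+\hat PD(Q,G)=R_2(Q,G)+(\hat P-P_0)\{D(Q,G)-D_0\}.$$
By (2) and (4), the right side is at most $(B+\frac12)\{e_1(Q)+e_2(G)\}+S_n$ in absolute value. Taking $(\hat P,Q,G)=(P_n,Q_n^*,G_n)$ gives (b). Taking $(P_n^\#,Q_n^{\#*},G_n^\#)$ and subtracting gives (c) for $\tilde D=D_0$. For the other two choices, (2) and (4) give $|(P_n^\#-P_n)(\tilde D-D_0)|\le5S_n$.

(d) Since $\sqrt n\rho_n\to0$, the two statistics differ by $o_P(1)$ from $\sqrt nP_nD_0$ and $\sqrt n(P_n^\#-P_n)D_0$. The central limit theorem applies to the first. Given the data, the second is a normalized sum of i.i.d. centered variables, bounded by $2\|D_0\|_\infty$, with variance $s_n^2\to\sigma_0^2$ almost surely. Its conditional characteristic function is therefore
$$\{1-t^2s_n^2/(2n)+O(n^{-3/2})\}^n\to e^{-t^2\sigma_0^2/2}.$$
Slutsky's lemma finishes the proof. ∎

## 4. Proof of the proposition

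Since $\varepsilon$ is arbitrary, we may rescale so that all $f\in\mathcal F-\mathcal F$ satisfy $|f|\le1$ and, under (V), $\|\mu_f\|_{TV}\le1$. Put
$$\mathcal H=\{\pm f,\ \pm f^2: f\in\mathcal F-\mathcal F\}.$$
This class inherits (V) with bound $1$, because $f^2$ is represented by the image of $\mu_f\otimes\mu_f$ under the coordinatewise maximum $(u,v)\mapsto u\vee v$. It inherits (E), because $|f^2-g^2|\le2|f-g|$.

Let $\eta=\min(1/2,\varepsilon/16)$. For probability measures $P,P'$ define
$$\Delta(P,P')=\sup_{h\in\mathcal H}\{(P'-P)h-\eta(P'+P)h^2\}\ge0 .$$
We shall show that, for **every** $P$, the empirical measure $\hat P$ of $n$ i.i.d. draws from $P$ satisfies
$$\mathbb E\,\Delta(P,\hat P)\le C\rho_n,\qquad\text{with $C$ independent of $P$.} \tag{7}$$

### 4.1 Why (7) suffices

Put $\Delta_n=\Delta(P_0,P_n)$, $\Delta_n^\#=\Delta(P_n,P_n^\#)$ and $S_n=6\Delta_n+2\Delta_n^\#$. Applying (7) to $P_0$, and conditionally to $P_n$, gives $\mathbb ES_n\le C\rho_n$.

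Taking $h=f^2$, and using $f^4\le f^2$ and $\eta\le\frac12$, gives
$$P'f^2\le3Pf^2+2\Delta(P,P').$$
Now take $h=\pm f$ and use this bound for both pairs of measures. The left side of (4) is at most
$$\eta(P_0+2P_n+P_n^\#)f^2+\Delta_n+\Delta_n^\#\le\eta(16P_0f^2+10\Delta_n+2\Delta_n^\#)+\Delta_n+\Delta_n^\#\le\varepsilon P_0f^2+S_n .$$

### 4.2 Symmetrization

Let $X_1,\dots,X_n,X_1',\dots,X_n'$ be independent with law $P$. By Jensen's inequality,
$$n\,\mathbb E\Delta(P,\hat P)\le\mathbb E\sup_{h\in\mathcal H}\sum_{i=1}^n\{h(X_i)-h(X_i')-\eta h(X_i)^2-\eta h(X_i')^2\}.$$
Swapping $X_i$ with $X_i'$ preserves the joint law and the quadratic terms. We may therefore multiply the differences $h(X_i)-h(X_i')$ by independent uniform signs $\xi_i$, and then split the supremum into two with equal expectation.

Thus it suffices to prove, for arbitrary points $x_1,\dots,x_n$ with repeats allowed, that
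$$\mathcal R:=\mathbb E\sup_{t\in T}\{\langle\xi,t\rangle-\eta|t|^2\}\le Cn\rho_n,\qquad T=\{(h(x_i))_{i\le n}:h\in\mathcal H\}. \tag{8}$$
Here $|t|$ is the Euclidean norm.

We use two elementary bounds. For finite $W\subset\mathbb R^n$ and $\lambda>0$,
$$\mathbb E\max_{w\in W}\Big\{\langle\xi,w\rangle-\frac\lambda2|w|^2\Big\}\le\frac{\log|W|}{\lambda},\qquad \mathbb E\max_{w\in W}\langle\xi,w\rangle\le\max_{w\in W}|w|\sqrt{2\log|W|}. \tag{9}$$
For the first, apply Jensen's inequality to $x\mapsto e^{\lambda x}$, bound the maximum by a sum, and use $\mathbb Ee^{\lambda\langle\xi,w\rangle}=\prod_i\cosh(\lambda w_i)\le e^{\lambda^2|w|^2/2}$. Optimizing $\lambda$ gives the second.

### 4.3 Bounded sectional variation

Under (V), each $t\in T$ has the form
$$t=\int1_{A_u}\,d\mu(u),\qquad A_u=\{i:x_i\ge u\},\qquad\|\mu\|_{TV}\le1 .$$
The vectors $1_{A_u}$ all lie close to one small subspace.

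**Lemma.** *Fix an integer $k\ge1$. For any $m\le n$ points of $\mathbb R^d$ there is a subspace $V\subset\mathbb R^m$ with $\dim V\le m\ell^{d-1}/k$ such that each $A_u$, after deletion of at most $k\ell^{d-1}$ elements, has its indicator in $V$.*

*Proof.* Sort the points by decreasing last coordinate. The last constraint defining $A_u$ then selects an initial segment. If $d=1$, let $V$ be spanned by the indicators of the initial segments of lengths $k,2k,\dots$.

If $d>1$, consider the dyadic blocks $\{a2^j+1,\dots,(a+1)2^j\}$ contained in $\{1,\dots,m\}$. Their sizes sum to at most $m\ell$. By binary expansion, each initial segment is a disjoint union of at most $\ell$ blocks. Apply the induction hypothesis in each block to the first $d-1$ coordinates, and let $V$ be the sum of the resulting spaces, extended by zero. Both bounds are multiplied by at most $\ell$. ∎

Take $m=n$ and let $\Pi$ be the orthogonal projection onto $V$. For every $t\in T$,
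$$\begin{aligned}\langle\xi,t\rangle-\eta|t|^2&=\langle\Pi\xi,t\rangle-\eta|t|^2+\int\langle\xi,(I-\Pi)1_{A_u}\rangle\,d\mu(u)\\&\le\frac{|\Pi\xi|^2}{4\eta}+\max_u|\langle\xi,(I-\Pi)1_{A_u}\rangle| .\end{aligned}$$
We have $\mathbb E|\Pi\xi|^2=\dim V$. The lemma gives $|(I-\Pi)1_{A_u}|^2\le k\ell^{d-1}$, and there are at most $(n+1)^d$ distinct sets $A_u$. By (9),
$$\mathcal R\le C\big(n\ell^{d-1}/k+\sqrt{k\ell^d}\,\big).$$
The choice $k=\lceil n^{2/3}\ell^{(d-2)/3}\rceil$ yields $\mathcal R\le Cn^{1/3}\ell^{(2d-1)/3}$.

This proves (8) under (V) for $d\ge2$. For $d=1$ it proves (8) up to a factor $\ell^{1/3}$, so bootstrap consistency under (V) is now established in every dimension.

## 5. The other two rates

Each remaining row of the table needs only its own short computation of $\mathcal R$, in place of Section 4.3.

### 5.1 Removing the logarithm when $d=1$

Sort the points so that the $A_u$ are initial segments. Pad the vectors with zeros to a length $N<2n$ that is a power of two. This does not change $\mathcal R$.

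Expand $t$ and $\xi$ in the orthonormal Haar basis, with coefficients $c_i$ and $z_i$. The expression in (8) becomes $\sum_i(z_ic_i-\eta c_i^2)$. We have $\mathbb Ez_i^2=1$ and $\mathbb Ez_i^6\le15$, since the even moments of a sign are at most those of a standard Gaussian. For any $s>0$,
$$zc-\eta c^2\le\frac{z^2}{4\eta}\qquad\text{and}\qquad zc-\eta c^2\le s|c|+\frac{z^6}{4\eta s^4}.$$
The second bound is immediate if $|z|\le s$, and otherwise follows from the first.

The constant basis vector contributes at most $1/(4\eta)$ to $\mathcal R$. The others form levels of $m=1,2,4,\dots,N/2$ vectors, each summing to zero on its own block of length $N/m$. An initial segment cuts at most one block in each level, so $\sum|c_i|\le\sqrt{N/m}$ over that level.

Take $s=(m^3/N)^{1/10}$. The level then contributes at most $C\min(m,N^{2/5}m^{-1/5})$. Summing the two geometric series, split at $m=N^{1/3}$, gives $\mathcal R\le Cn^{1/3}$.

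### 5.2 A general entropy exponent

Assume (E), and put $\delta_j=2^{-j}\sqrt{\rho_n}$ for $j\ge0$. Choose $\delta_j\sqrt n$-nets $T_j$ of $T$ with $\log|T_j|\le C\delta_j^{2\alpha-2}$. For $t\in T$, let $t_j$ be a nearest point of $T_j$. Since $|t_0|^2\le2|t|^2+2n\delta_0^2$,
$$\langle\xi,t\rangle-\eta|t|^2\le\eta n\delta_0^2+\Big\{\langle\xi,t_0\rangle-\frac\eta2|t_0|^2\Big\}+\sum_{j\ge1}\langle\xi,t_j-t_{j-1}\rangle .$$
The $j$th increment has length at most $3\delta_j\sqrt n$ and takes at most $|T_j||T_{j-1}|$ values. By (9), and because $n=\rho_n^{\alpha-2}$,
$$\mathcal R\le C\Big(n\delta_0^2+\delta_0^{2\alpha-2}+\sqrt n\sum_{j\ge1}\delta_j^\alpha\Big)\le Cn\rho_n .$$
This completes the proof of the proposition, and hence of the theorem. ∎

## 6. Remarks on the statement

**The printed theorem.** Theorem 4 in the arXiv version of [CL] contains three slips. In each case our statement follows their definitions and proof.

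1. One hypothesis reads $P_n^\#L_1(Q_n^\#)\le P_nL_1(Q_n)$. Their Section 3.2 and appendix have $P_n^\#$ on both sides, as in (3).
2. Their bootstrap expansion omits $r_n$ and $r_n^\#$, which their proof explicitly ignores. By (c), the remainder equals $r_n-r_n^\#+O_P(\rho_n)$. The omission is therefore valid exactly when $r_n-r_n^\#=O_P(n^{-1/2-\alpha/4})$, for example when the score equations are solved exactly. Part (d) needs only $o_P(n^{-1/2})$.
3. That expansion is printed with center $\Psi(Q_n)$ but proved with center $\Psi(Q_n^*)$. Since (3) allows $Q_n^*=Q_n$, part (c) also covers the center $\Psi(Q_n)$, with $r_n$ replaced by $P_nD(Q_n,G_n)$.

Their theorem also lists the quantity $d_{01}(Q_n^\#,Q_n)=e_1(Q_n^\#)-e_1(Q_n)$, which is $O_P(\rho_n)$ by (a). The empirical excess risks in their Theorem 3 are $O_P(\rho_n)$ by (a) and (5).

**Almost sure version.** Suppose that, for almost every data sequence, the conditional probability of $\Omega_n$ tends to one and $\sqrt n(r_n^\#-r_n)\to0$ in conditional probability. Then the conditional convergence in (d) holds almost surely.

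Indeed, (7) gives $\mathbb E(\Delta_n^\#\mid\text{data})\le C\rho_n$ for every data sequence, so we need only $\sqrt n\Delta_n\to0$ almost surely. The map $\Delta(P_0,\cdot)$ is convex, and $P_{n+1}$ is the average of its leave-one-out empirical measures. Hence $\Delta_n$ is a reverse submartingale for the usual symmetric $\sigma$-fields. Doob's inequality gives
$$\Pr\Big(\sup_{n\ge2^j}\Delta_n>2^{-j/2}/j\Big)\le Cj2^{j/2}\rho_{2^j}.$$
This is summable in $j$, and the Borel–Cantelli lemma gives the claim.
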